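\documentclass[11pt, a4paper]{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SO}{\textup{SO}}
\newcommand{\SU}{\textup{SU}}
\newcommand{\Sp}{\textup{Sp}}
\newcommand{\Spin}{\textup{Spin}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Short Proof of Product Mixing in Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of a group is {\em product-free} if it never contains the product of two of its elements. Ellis, Kindler, Lifshitz and Minzer proved that measurable product-free subsets of $\SU(n)$ have measure at most $\exp(-cn^{1/3})$. They also proved product mixing above this threshold, and extended both results to compact connected Lie groups.

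We give a short proof of these theorems in their full generality. The main step transfers hypercontractivity from a Gaussian matrix to a Haar matrix through the polar decomposition. By Jensen's inequality, the loss in this transfer is controlled, in all degrees at once, by the expected logarithm of a Gaussian determinant. The same calculation covers the orthogonal, unitary and symplectic groups and their products.
\end{abstract}

\section{Introduction}

A set $A$ in a group is called {\em product-free} if there are no $x,y\in A$ with $xy\in A$. Babai and S\'os \cite{bs} asked whether every finite group has a product-free subset whose density is at least an absolute constant. Gowers \cite{gowers} answered in the negative: if every nontrivial irreducible representation has dimension at least $D$, then the density is at most $D^{-1/3}$. For $\SU(n)$, with its Haar probability measure $\mu$, his method gives the bound $n^{-1/3}$, and he suggested that the truth is exponentially small in $n$. The best bound we know of is the following.

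\begin{theorem}[Ellis, Kindler, Lifshitz and Minzer {\cite[Theorem 1.1]{eklm}}]\label{thm:sun}
For some absolute constant $c>0$ and all $n$, every measurable product-free set $A\subseteq\SU(n)$ satisfies $\mu(A)\le\exp(-cn^{1/3})$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:sun} and of the two stronger forms in which it is established in \cite{eklm}.

\subsection{Quasirandomness and product mixing}

Representations will be complex and continuous. We write $D(G)$ for the least dimension of a nontrivial irreducible representation of $G$; this is Gowers' {\em quasirandomness} parameter. We write $\tilde G$ for the universal cover of a connected Lie group $G$. We ignore the trivial group, whose only product-free subset is empty.

\begin{theorem}[{\cite[Theorem 1.2]{eklm}}]\label{thm:general}
For some absolute constant $c>0$, every measurable product-free subset $A$ of a compact connected Lie group $G$ satisfies $\mu(A)\le\exp(-cD(\tilde G)^{1/3})$.
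\end{theorem}

This contains Theorem~\ref{thm:sun}, since $\SU(n)$ is simply connected and $D(\SU(n))=n$ for $n\ge2$. It follows in turn from {\em product mixing}, the statement that any three large sets contain about the expected measure of solutions to $xy=z$.

\begin{theorem}[{\cite[Theorem 1.11]{eklm}}]\label{thm:mixing}
Given $\eps>0$, there are $c,D_0>0$ with the following property. If $G$ is a compact connected Lie group with $D(\tilde G)>D_0$, and $A,B,C\subseteq G$ are measurable sets of measure at least $\exp(-cD(\tilde G)^{1/3})$, then independent uniformly random elements $a\in A$ and $b\in B$ satisfy
\[
\big|\Pr[ab\in C]-\mu(C)\big|<\eps\,\mu(C).
\]
\end{theorem}

As observed in \cite{eklm}, the exponent $1/3$ in Theorem~\ref{thm:mixing} is optimal. That paper also contains results on doubling, diameters and $L^q$-norms of polynomials, which we neither use nor reprove.

\subsection{Ideas and techniques}

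We keep the overall plan of \cite{eklm}. The irreducible representations are sorted by {\em level}. The high levels are handled by the dimension argument of Sarnak and Xue \cite{sx} and Gowers \cite{gowers}, and the low levels by importing Gaussian hypercontractivity through a coupling. (Couplings were used in this way for the symmetric group in \cite{fklm}.) The low levels account for most of the work in \cite{eklm}, and there we make two changes.

\subsubsection*{A weighted level $d$ inequality}
Level $d$ inequalities, which go back to Kahn, Kalai and Linial \cite{kkl}, bound the low-degree part of the normalized indicator $f$ of a set. The one in \cite{eklm} bounds $\sum\dim(\rho)\|\hat f(\rho)\|^2$, summed over the representations of level $d$. We replace the weight $\dim(\rho)$ by the dimension of the tensor space in which $\rho$ occurs. This is the quantity that the Gaussian calculation produces, and it is enough for product mixing. As a result we never compare the $L^2$-norms of a polynomial under the Haar and Gaussian measures, and we need no lower bounds on the dimensions of the low-level representations.

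\subsubsection*{The polar decomposition}
The coupling in \cite{eklm} is the Gram--Schmidt process. It gives rise to a noise operator, whose eigenvalues are estimated by a detailed study of a special class of polynomials \cite[Sections 8--10 and Appendix B]{eklm}. We instead write a Gaussian matrix as $UP$, where $U$ is unitary and $P$ is positive. In degree one, this is a classical way of comparing Gaussian and unitary matrices, based on the fact that $\E P$ is a scalar; see Marcus and Pisier \cite{mp} and Pisier \cite{pisier}. In degree $d$ we need a lower bound on $\E P^{\otimes d}$, which is not a scalar. Our main observation is that $\E\log(P^{\otimes d})$ {\em is} a scalar, so that Jensen's inequality gives the bound.

\subsubsection*{Representation theory}
For the low levels we use only Schur orthogonality, and no explicit description of the representations. For the high levels we use highest weights and Weyl's dimension formula, in a condensed version of the calculation in \cite[Appendix A]{eklm}. The remaining outside inputs are classical, and are recalled in the next section.

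\section{Preliminaries: classical products and Gaussian polynomials}

We call $G=G_1\times\cdots\times G_s$ a {\em classical product} if each $G_i$ is $\Spin(n_i)$, $\SU(n_i)$ or $\Sp(n_i)$, with $n_i\ge5$. Following \cite{eklm}, we call $n=\min_i n_i$ its {\em min-rank}.

\begin{fact}\label{fact:cover}
If $G$ is a compact connected Lie group with $D(\tilde G)>248$, then $\tilde G$ is a classical product of min-rank at least $D(\tilde G)/2$.
\end{fact}
\begin{proof}
By the classification \cite[Chapter 10]{procesi}, $\tilde G$ is a product of copies of $\mathbb R$, compact exceptional groups, and groups $\Spin(m)$, $\SU(m)$ and $\Sp(m)$. These three kinds of factor have nontrivial irreducible representations of dimension $1$, at most $248$, and at most $2m$, respectively.
\end{proof}

Throughout, the norm $\|T\|$ of an operator is its Hilbert--Schmidt norm. For a compact group $G$, a function $f\in L^2(G)$ and an irreducible unitary representation $\rho$, we put $\hat f(\rho)=\int f(x)\rho(x)\,d\mu(x)$. Then $\widehat{f*g}(\rho)=\hat f(\rho)\hat g(\rho)$, and the Peter--Weyl theorem gives, for real $f,g,h\in L^2(G)$,
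\begin{equation}\label{eq:pw}
\|f\|_2^2=\sum_\rho\dim(\rho)\|\hat f(\rho)\|^2,
\qquad
\langle f*g,h\rangle=\sum_\rho\dim(\rho)\tr\big(\hat f(\rho)\hat g(\rho)\hat h(\rho)^*\big).
\end{equation}

Nelson's hypercontractive inequality \cite{nelson} implies that a polynomial $p$ of degree $d$ in independent standard real Gaussians satisfies $\|p\|_q\le(q-1)^{d/2}\|p\|_2$ for all $q\ge2$; see \cite[Chapter 5]{janson}. Complex coefficients are allowed. We use this in the following standard form.

\begin{fact}\label{fact:gauss}
Let $p(z)=\sum_{J}t_Jz_{j_1}\cdots z_{j_d}$, where $J=(j_1,\ldots,j_d)$ ranges over $\{1,\ldots,m\}^d$ and $t_J\in\mathbb C$. Suppose that $p$ is orthogonal, under the standard Gaussian measure on $\mathbb R^m$, to all polynomials of degree less than $d$. Then $\|p\|_q^2\le(qd)^d\sum_J|t_J|^2$ for all $q\ge2$.
\end{fact}
\begin{proof}
In multi-index notation write $p=\sum_{|a|=d}c_az^a$, and let $H_a$ be the Hermite polynomial with leading term $z^a$. The difference $p-\sum c_aH_a$ has degree less than $d$ and is orthogonal to all such polynomials, so it vanishes. Each $c_a$ is a sum of $d!/a!$ of the $t_J$, so Cauchy--Schwarz gives $\|p\|_2^2=\sum a!\,|c_a|^2\le d!\sum|t_J|^2$. Now apply Nelson's inequality.
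\end{proof}

\section{Product mixing in classical products}

\subsection{Levels}

Let $G$ be a classical product of min-rank $n$. Put $\F_i=\mathbb R$, $\mathbb C$ or $\mathbb H$ according as $G_i$ is $\Spin(n_i)$, $\SU(n_i)$ or $\Sp(n_i)$. Then $G_i$ acts isometrically on $V_i=\F_i^{n_i}$, through $\SO(n_i)$ in the first case. We regard $V_i$ as a {\em real} Euclidean space, so that $n_i\le\dim V_i\le4n_i$. Let $V=\bigoplus_iV_i$. We use the same letter for an element of $G$ and for its action on $V$.

Tensor products of these spaces are taken over $\mathbb R$ and then complexified. Thus $V^{\otimes d}$ is a unitary representation of $G$, with $V^{\otimes0}=\mathbb C$. It is the orthogonal sum of the invariant subspaces $V_{i_1}\otimes\cdots\otimes V_{i_d}$, which we call {\em blocks}.

\begin{definition}
The {\em level} $\ell(\rho)$ of an irreducible representation $\rho$ of $G$ is the least $d\ge0$ such that $\rho$ occurs in $V^{\otimes d}$, or $\infty$ if there is no such $d$. If $\ell(\rho)=d<\infty$, we fix a copy $E_\rho$ of $\rho$ inside some block of $V^{\otimes d}$, and write $N_\rho$ for the dimension of that block.
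\end{definition}

Only the trivial representation has level $0$. If $\ell(\rho)=d$, then clearly
\begin{equation}\label{eq:N}
N_\rho\ge\max\{\dim(\rho),\,n^d\}.
\end{equation}
For $G=\SU(n)$ there is just one block, and $N_\rho=(2n)^d$.

We need the following two estimates, which are proved in Sections~\ref{sec:dim} and~\ref{sec:level}.

\begin{lemma}\label{lem:dim}
Every irreducible representation $\rho$ of $G$ has $\dim(\rho)\ge2^{\min\{\ell(\rho),\,n/5\}/8}$.
\end{lemma}

\begin{theorem}[Weighted level $d$ inequality]\label{thm:level}
Let $A\subseteq G$ be measurable with $\mu(A)\ge e^{-K}$, and let $f=1_A/\mu(A)$. For every integer $1\le d\le\min\{K,n/4\}$,
\[
\sum_{\ell(\rho)=d}N_\rho\|\hat f(\rho)\|^2\le(1400K)^d.
\]
\end{theorem}

\subsection{Deducing the main theorems}

\begin{theorem}\label{thm:quant}
Let $G$ be a classical product of min-rank $n$. Let $K\ge1$, and suppose that $\theta:=(1400K)^{3/2}/\sqrt n\le1/2$. Let $A,B,C\subseteq G$ be measurable sets of measure at least $e^{-K/64}$, and put $f=1_A/\mu(A)$, $g=1_B/\mu(B)$ and $h=1_C/\mu(C)$. Then
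\[
|\langle f*g,h\rangle-1|\le2\theta+e^{-K/64}.
\]
\end{theorem}
\begin{proof}
The trivial representation contributes $1$ to the expansion \eqref{eq:pw} of $\langle f*g,h\rangle$. Suppose that $\mathcal S$ is a family of irreducible representations, with weights $w_\rho\ge\max\{\dim(\rho),m\}$ for some $m>0$. Then $\dim(\rho)\le m^{-1/2}w_\rho^{3/2}$, so by Cauchy--Schwarz the contribution of $\mathcal S$ has absolute value at most
\begin{equation}\label{eq:cs}
\sum_{\rho\in\mathcal S}\dim(\rho)\|\hat f(\rho)\|\,\|\hat g(\rho)\|\,\|\hat h(\rho)\|
\le\frac1{\sqrt m}\prod_{\psi=f,g,h}\Big(\sum_{\rho\in\mathcal S}w_\rho\|\hat\psi(\rho)\|^2\Big)^{1/2}.
\end{equation}
Note that $\theta\le1/2$ implies $K\le n/5$.

For the representations of level $d$, where $1\le d\le K$, take $w_\rho=N_\rho$ and $m=n^d$, as \eqref{eq:N} permits. By Theorem~\ref{thm:level}, the bound \eqref{eq:cs} is at most $\theta^d$. These bounds sum to at most $2\theta$.

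For the representations of level greater than $K$, take $w_\rho=\dim(\rho)$ and $m=2^{K/8}$, as Lemma~\ref{lem:dim} permits. By \eqref{eq:pw}, the bound \eqref{eq:cs} is at most
\[
2^{-K/16}\|f\|_2\|g\|_2\|h\|_2\le2^{-K/16}e^{3K/128}\le e^{-K/64}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
We may assume that $\eps<1$. Take $D_0\ge248$. By Fact~\ref{fact:cover}, $\tilde G$ is a classical product of min-rank $n\ge D(\tilde G)/2$. Replacing $A,B,C$ by their preimages in $\tilde G$ changes neither their measures nor $\Pr[ab\in C]$, and this probability equals $\mu(C)\langle f*g,h\rangle$.

Define $\eta>0$ by $(1400\eta)^{3/2}=\eps/4$, and put $K=\eta n^{1/3}$ and $c=\eta/128$. Then $\theta=\eps/4$, and the three sets have measure at least $e^{-K/64}$. If $D_0$ is large enough in terms of $\eps$, then $K\ge1$ and $e^{-K/64}<\eps/2$, so Theorem~\ref{thm:quant} gives the result.
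\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sun} and~\ref{thm:general}]
Take $c$ and $D_0$ from Theorem~\ref{thm:mixing} with $\eps=1/2$. If $D(\tilde G)>D_0$, that theorem with $A=B=C$ shows that no set of measure at least $\exp(-cD(\tilde G)^{1/3})$ is product-free. If $D(\tilde G)\le D_0$, note that a product-free set $A$ is disjoint from $aA$ for each $a\in A$, so $\mu(A)\le1/2$. This suffices after decreasing $c$.
\end{proof}

\section{The dimensions of high level representations: Proof of Lemma~\ref{lem:dim}}\label{sec:dim}

An irreducible representation of $G$ is a tensor product of irreducible representations of the $G_i$. Its dimension is the product of their dimensions, and its level is at most the sum of their levels. So it suffices to treat $G=\Spin(n)$, $\SU(n)$ or $\Sp(n)$. Put $r=\lfloor n/2\rfloor$ in the first case, and $r=n$ in the other two.

We use the standard coordinates for weights \cite[Lectures 15--20 and 24]{fh}. The highest weight of $\rho$ is a vector $\lambda=(\lambda_1\ge\cdots\ge\lambda_r)$.
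\begin{itemize}
\item For $\SU(n)$, the $\lambda_j$ are integers, defined up to a common shift. We normalize them so that $\lambda_{\lceil r/2\rceil}=0$ (compare \cite[Definition 2.5]{agkl}).
\item For $\Sp(n)$, they are non-negative integers.
\item For $\Spin(n)$, they all lie in $\mathbb Z$ or all lie in $\mathbb Z+\frac12$. Moreover, $\lambda_r\ge0$ if $n$ is odd, and $\lambda_{r-1}\ge|\lambda_r|$ if $n$ is even.
\end{itemize}
Write $|\lambda|=\sum_j|\lambda_j|$. If $\lambda\notin\mathbb Z^r$, then $|\lambda|\ge r/2$. Since $r/2\ge n/5$, the lemma follows from the next two claims.

\begin{claim}
If $\lambda\in\mathbb Z^r$, then $\ell(\rho)\le|\lambda|$.
\end{claim}
\begin{proof}
We can write $\lambda$, without cancellation, as a sum of weights of the form $e_1+\cdots+e_k$, or $-e_{r-k+1}-\cdots-e_r$ (for $\SU(n)$ only), or $e_1+\cdots+e_{r-1}-e_r$ (for $\Spin(2r)$ only). Each $\pm e_j$ is a weight of the complexification of $V$. For a summand with $k$ terms, the wedge product of the corresponding $k$ weight vectors is a highest weight vector in $V^{\otimes k}$. The tensor product of these wedge products is a highest weight vector of weight $\lambda$ in $V^{\otimes|\lambda|}$, and it generates a copy of $\rho$.
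\end{proof}

\begin{claim}
We have $\dim(\rho)\ge2^{\min\{|\lambda|,\,2r\}/8}$.
\end{claim}
\begin{proof}
Let $\delta$ be half the sum of the positive roots. Weyl's dimension formula states that
\[
\dim(\rho)=\prod_{\alpha>0}\Big(1+\frac{\langle\lambda,\alpha\rangle}{\langle\delta,\alpha\rangle}\Big),
\]
and every factor is at least $1$. The positive roots include $e_j-e_k$ for $j<k$, and also $e_j+e_k$ unless $G=\SU(n)$. These roots satisfy $0<\langle\delta,\alpha\rangle\le2r$.

If $\lambda_j\ne0$, then there are at least $r/2$ indices $k\ne j$ for which one of these roots with support $\{j,k\}$ has $\langle\lambda,\alpha\rangle=|\lambda_j|+|\lambda_k|$. Indeed, for $\Spin(n)$ and $\Sp(n)$ every $k\ne j$ will do. For $\SU(n)$ every $k$ with $\lambda_j\lambda_k\le0$ will do, and our normalization provides at least $r/2$ of these. Each root is used for at most two values of $j$, so
\[
\dim(\rho)^2\ge\prod_{j=1}^r\Big(1+\frac{|\lambda_j|}{2r}\Big)^{r/2}\ge\Big(1+\frac{|\lambda|}{2r}\Big)^{r/2}.
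\]
The claim follows, since $1+t\ge2^{\min\{t,1\}}$ for $t\ge0$.
\end{proof}

\section{The level $d$ inequality: Proof of Theorem~\ref{thm:level}}\label{sec:level}

Let $\M=\bigoplus_i\F_i^{n_i\times n_i}$. We view $\M$ as an algebra of real-linear operators on $V$, with the Hilbert--Schmidt inner product. In a standard Gaussian element of the Euclidean space $\M$, the real coordinates of all matrix entries are independent, and those in the $i$th summand have variance $1/\dim_{\mathbb R}\F_i$.

\subsection{Reducing Theorem~\ref{thm:level} to a coupling lemma}

\begin{lemma}\label{lem:coupling}
Let $X$ be a Haar-random element of $G$. There is a random $Y\in\M$, independent of $X$, with the following properties.
\begin{enumerate}
\item The product $Z=XY$ is a standard Gaussian element of $\M$.
\item For $1\le d\le n/4$, the operator $M=\E Y^{\otimes d}$ preserves each block $W$ of $V^{\otimes d}$, and $\|Mv\|\ge16^{-d}\sqrt{\dim W}\,\|v\|$ for all $v\in W$.
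\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:level}, given Lemma~\ref{lem:coupling}]
The spaces $E_\rho$ with $\ell(\rho)=d$ are pairwise orthogonal, being inequivalent irreducible subrepresentations of $V^{\otimes d}$. Let $\Pi_\rho$ be the orthogonal projection onto $E_\rho$, and let $\Pi=\sum_{\ell(\rho)=d}\Pi_\rho$. We estimate from both sides the norm of
\[
T=\Pi\,\E\big[f(X)Z^{\otimes d}\big].
\]

\emph{The lower bound.} By independence, $T=\sum_\rho F_\rho M$, where $F_\rho=\Pi_\rho\,\E[f(X)X^{\otimes d}]$. The operator $F_\rho$ acts as $\hat f(\rho)$ on $E_\rho$ and as zero on $E_\rho^\perp$. The summands have orthogonal ranges, and on the block containing $E_\rho$ all singular values of $M$ are at least $16^{-d}\sqrt{N_\rho}$. Hence
\begin{equation}\label{eq:lower}
\|T\|^2=\sum_{\ell(\rho)=d}\|F_\rho M\|^2\ge256^{-d}\sum_{\ell(\rho)=d}N_\rho\|\hat f(\rho)\|^2.
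\end{equation}

\emph{The upper bound.} Define a homogeneous polynomial of degree $d$ on $\M$ by $p(z)=\tr(T^*z^{\otimes d})$. Since $T^*=T^*\Pi$, we have $\E[f(X)p(Z)]=\|T\|^2$.

We claim that $p$ is orthogonal, under the Gaussian measure, to every monomial $\varphi$ of degree $k<d$ in the real coordinates of $\M$. Fix $z\in\M$. As a function of $x\in G$,
\[
p(xz)=\tr\big(T^*\,\Pi x^{\otimes d}\,z^{\otimes d}\big)
\]
is a linear combination of matrix coefficients of representations of level $d$. On the other hand, $\varphi(xz)$ is a linear combination of matrix coefficients of $V^{\otimes k}$, in which no representation of level $d$ occurs. Schur orthogonality gives $\int p(xz)\varphi(xz)\,d\mu(x)=0$. Now average over a standard Gaussian $z$. For each fixed $x$, the element $xz$ is again standard Gaussian, so the claim follows.

Let $(b_j)$ be an orthonormal basis of $\M$. In the corresponding coordinates, $p$ has the form in Fact~\ref{fact:gauss} with $t_J=\tr\big(T^*(b_{j_1}\otimes\cdots\otimes b_{j_d})\big)$, and Bessel's inequality gives $\sum_J|t_J|^2\le\|T\|^2$. Put $q=2K/d\ge2$. By H\"older's inequality and Fact~\ref{fact:gauss},
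\[
\|T\|^2=\E[f(X)p(Z)]\le\|f\|_{q/(q-1)}\|p\|_q\le\mu(A)^{-1/q}(qd)^{d/2}\|T\|\le(2eK)^{d/2}\|T\|.
\]
Thus $\|T\|^2\le(2eK)^d$. Together with \eqref{eq:lower} and $512e<1400$, this proves the theorem.
\end{proof}

\subsection{Constructing the coupling: Proof of Lemma~\ref{lem:coupling}}

Let $\mathcal U_i$ be the group of all isometries in $\F_i^{n_i\times n_i}$, namely $\textup{O}(n_i)$, $\textup{U}(n_i)$ or $\Sp(n_i)$, and let $\mathcal U=\prod_i\mathcal U_i$. We take
\[
Y=RP,
\]
where $X$, $R$ and $P$ are independent, and $P=\bigoplus_iP_i$ and $R=\bigoplus_iR_i$ are defined as follows.
\begin{itemize}
\item $P$ is the positive factor in the polar decomposition $Z_0=U_0P$ of a standard Gaussian $Z_0\in\M$. Almost surely, $P$ is positive definite and $U_0\in\mathcal U$.
\item $R_i=u_i\diag(\zeta_i,1,\ldots,1)u_i^{-1}$, where $u_i$ is Haar-random in $\mathcal U_i$ and $\zeta_i$ is uniform on the unit sphere of $\F_i$, all independently.
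\end{itemize}

The role of $R$ is to randomize the determinant. If $\F_i$ is $\mathbb R$ or $\mathbb C$, then given $R_i$, the matrix $X_iR_i$ is uniform among the elements of $\mathcal U_i$ with determinant $\zeta_i$. If $\F_i=\mathbb H$, then $G_i=\mathcal U_i$. It follows that $U=XR$ is Haar-random in $\mathcal U$, and it is independent of $Z_0$. So $UU_0$ is also Haar-random and independent of $P$. Hence $XY=UP$ has the same distribution as $UU_0P=UZ_0$, which is standard Gaussian. This proves the first property.

Since $R$ and $P$ preserve each $V_i$, their tensor powers preserve each block. By independence, $M=(\E R^{\otimes d})(\E P^{\otimes d})$. The second property therefore follows from the two claims below.

For an operator $S$ on $V$, we write $S^{(j)}$ for the operator on $V^{\otimes d}$ that acts as $S$ on the $j$th factor and as the identity on the others. We use the following observation in both proofs. If an integrable random symmetric operator $S$ on $V_i$ has a distribution invariant under conjugation by $\mathcal U_i$, then
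\begin{equation}\label{eq:scalar}
\E S=\frac{\E\tr S}{\dim V_i}\,I.
\end{equation}
Indeed, $\mathcal U_i$ is transitive on the unit sphere of $V_i$, so the quadratic form of $\E S$ is constant there.

\begin{claim}
If $v$ is a unit vector in a block $W$, then $\|(\E P^{\otimes d})v\|\ge8^{-d}\sqrt{\dim W}$.
\end{claim}
\begin{proof}
Fix $i$, and write $m=n_i$ and $\beta=\dim_{\mathbb R}\F_i$. Consider the $i$th summand of $Z_0$, and let $L_m,\ldots,L_1$ be the distances from its successive columns to the $\F_i$-span of the preceding ones. Then $\det_{\mathbb R}P_i=\prod_kL_k^\beta$, that is, $\tr\log P_i=\beta\sum_k\log L_k$. By rotational invariance, $L_k^2/k$ is distributed as the average of the squares of $\beta k$ independent standard real Gaussians. If $\xi$ is one such Gaussian, concavity of the logarithm gives
\[
\E\log L_k^2\ge\log k+\E\log\xi^2\ge\log k-1.3.
\]
The operator $\log P_i$ is integrable, because its trace is integrable and its eigenvalues are at most $\|Z_0\|$. By \eqref{eq:scalar} and $m!\ge(m/e)^m$, we have $\E\log P_i=\kappa_iI$, where
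\[
\kappa_i=\frac1m\sum_{k=1}^m\E\log L_k\ge\frac{\log m-2.3}2.
\]
In particular, $e^{\kappa_i}\ge\sqrt m/4\ge\sqrt{\dim V_i}/8$.

Now let $W=V_{i_1}\otimes\cdots\otimes V_{i_d}$. We have $P^{\otimes d}=e^H$, where $H=\sum_j(\log P)^{(j)}$ is self-adjoint, and $\E H$ acts on $W$ as the scalar $\kappa_{i_1}+\cdots+\kappa_{i_d}$. Apply Jensen's inequality twice, first in an eigenbasis of $H$ and then to the expectation:
\[
\|(\E P^{\otimes d})v\|\ge\E\langle v,e^Hv\rangle\ge\E\,e^{\langle v,Hv\rangle}\ge e^{\langle v,(\E H)v\rangle}=\prod_{j=1}^de^{\kappa_{i_j}}\ge8^{-d}\sqrt{\dim W}.\qedhere
\]
\end{proof}

\begin{claim}
If $d\le n/4$ and $v\in V^{\otimes d}$ is a unit vector, then $\|(\E R^{\otimes d})v\|\ge1/2$.
\end{claim}
\begin{proof}
Let $Q=\bigoplus_iu_i\diag(1,0,\ldots,0)u_i^{-1}$. This is an orthogonal projection, and by \eqref{eq:scalar}, $\E Q$ acts on $V_i$ as the scalar $1/n_i\le1/n$. The unitary operator $R^{\otimes d}$ is the identity on the range of the projection $S=(I-Q)^{\otimes d}$, and so preserves its orthogonal complement. The $Q^{(j)}$ are commuting projections, so $I-S\le\sum_jQ^{(j)}$. Therefore
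\[
\operatorname{Re}\langle v,R^{\otimes d}v\rangle\ge\|Sv\|^2-\|(I-S)v\|^2=1-2\langle v,(I-S)v\rangle\ge1-2\sum_{j=1}^d\langle v,Q^{(j)}v\rangle.
\]
Taking expectations gives $\|(\E R^{\otimes d})v\|\ge1-2d/n\ge1/2$.
\end{proof}

This completes the proof of Lemma~\ref{lem:coupling}, and with it the proofs of Theorems~\ref{thm:sun}, \ref{thm:general} and~\ref{thm:mixing}.

\end{document}
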